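\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Baut}{B\mathrm{aut}_1}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\begin{document}
\title{Derived deformation rings of finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Fix a field $k$ of characteristic zero and a finite-dimensional commutative $k$-algebra $A$. By Hinich's theorem \cite{H}, the deformations of $A$ over artinian dg algebras are governed by the tangent Lie algebra $T_A$. The deformation functor $\Def_A$ therefore has a hull. This is a complete local dg algebra $R_A$, and $H^0(R_A)$ is the base ring of the usual miniversal deformation.

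We ask how large $R_A$ is and how much of $A$ is remembered by $\Def_A$. There are two results.

The first (Theorem~\ref{growth}) says that the cohomology of $R_A$ grows exponentially whenever $A$ is graded and its Hilbert polynomial is not a product of cyclotomic polynomials. For Koszul algebras, for monomial algebras and for local algebras with $\fm^3=0$, it follows that $H(R_A)$ is finitely generated over $H^0(R_A)$ if and only if $A$ is a complete intersection. The same proof gives exponentially many characteristic classes for fibrations whose fibre is a formal finite complex with non-cyclotomic Poincar\'e polynomial.

The second (Theorem~\ref{general}) computes $T_A$ up to quasi-isomorphism for a very general algebra with Hilbert function $(1,e,f)$, $5\le f\le e-2$. The answer depends only on $e$ and $f$. Thus the whole derived deformation functor can be constant on uncountably many non-isomorphic algebras.

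\subsection{}
Let us recall what was known. In Kontsevich's picture of hidden smoothness \cite{K1,CK}, the virtual structure sheaf of a moduli space is the alternating sum of the cohomology sheaves of its derived structure sheaf. The sum is finite when the tangent complex has two terms. A longer tangent complex does not by itself decide anything: an ordinary local ring which is not a complete intersection has an unbounded tangent complex \cite{Av} and no higher cohomology.

The dimensions of the spaces $H^i(T_A)$ were found for $\fm^2=0$ by Altmann and Stevens \cite{AS}. In topology, Gatsinzi \cite{G} proved that $\Baut X$ has infinite Lusternik--Schnirelmann category for several classes of spaces $X$. Berglund and Madsen \cite{BM} computed stable cohomology of such classifying spaces for highly connected manifolds. Exponential growth for a different space attached to $X$, the free loop space, was proved recently in \cite{V}; we do not use that result.

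The classical deformations of general algebras with Hilbert function $(1,e,f)$ were studied by Iarrobino and Emsalem \cite{IE} and by Shafarevich \cite{Sh}. For $e\approx 2f$ these families account for the leading term $\frac2{27}n^3$ in the dimension of the moduli space of algebras of dimension $n$, see \cite{P}. This range is covered by Theorem~\ref{general}. That theorem should also be compared with Siebert's \cite{Si}, by which a normal affine variety of positive dimension is determined already by the Lie algebra $H^0(T_A)$.

\subsection{}
We expect $H(R_A)$ to be infinitely generated for \emph{every} finite algebra which is not a complete intersection. This is not proved here. Our argument uses Euler characteristics, and it says nothing about algebras with no positive grading or with only cyclotomic Hilbert polynomials.

\subsection{Content of the Sections}
Section~2 contains the definitions and the statements. The growth theorem is proved in Section~3 and the theorem on general algebras in Section~4. A calculation with words, needed in Section~4, is placed in the Appendix.

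\subsection{Notation}Differentials raise degree by one. \emph{Weight} always refers to a second grading, which is preserved by differentials and causes no signs. Degrees are written as upper indices and weights as lower ones. We write $\Sym$ for the free graded commutative algebra and $\chi$ for the Euler characteristic. Commutators and permutations of tensor factors carry the Koszul sign. A polynomial is called \emph{cyclotomic} if all its roots are roots of unity.

\section{The deformation ring}

\subsection{Weighted algebras}\label{weighted}
By a \emph{weighted algebra} we mean a commutative dg algebra $A=\bigoplus_{w\ge0}A_w$ with $A_0=k$ and $\dim H(A)<\infty$, such that $\overline H=H(A_{>0})$ lies
\begin{itemize}
\item either in degrees $\le0$ (the \emph{algebraic case}),
\item or in degrees $\ge2$ (the \emph{topological case}).
\end{itemize}
Its Hilbert polynomial is $h(q)=\sum_w\chi(H(A_w))q^w$.

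Let $\widetilde A=(\Sym V,d)$ be the minimal model of $A$, constructed by induction on weight. The space $V[1]$ embeds into $\Tor^A(k,k)$, which is a subquotient of $\bigoplus_n\overline H[1]^{\otimes n}$. Hence $V$ is finite-dimensional in each degree and in each weight. It lies in degrees $\le0$, respectively $\ge2$, and the degrees occurring in $V_w$ are $O(w)$. Put $\ell(q)=\sum_w\chi(V_w)q^w$. Then
\begin{equation}\label{hilb}
h(q)=\prod_{w\ge1}(1-q^w)^{-\chi(V_w)}.
\end{equation}

The tangent Lie algebra \cite{H0} is $T_A=\Der(\widetilde A,\widetilde A)$. We write $T^i=H^i(T_A)$, and we let $\fg\subset T_A$ be the span of the derivations which are homogeneous in weight. Let $s$ be the largest weight occurring in $H(A)$.

\begin{lem}\label{tangent}
The inclusion $\fg\to T_A$ is a quasi-isomorphism. The space $T=\bigoplus T^i$ is finite-dimensional in each degree and in each weight. Its weights are smaller than $s$, and the degrees in $T_{-w}$ are $O(w)$ as $w\to\infty$. It is bounded below in the algebraic case and bounded above in the topological case. Finally,
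\begin{equation}\label{euler}
\sum_w\chi(T_{-w})\,q^w=\ell(q)\,h(1/q).
\end{equation}
\end{lem}
\begin{proof}
The algebra $A'=\widetilde A/\widetilde A_{>s}$ is finite-dimensional, and $\widetilde A\to A'$ is a surjective quasi-isomorphism. So $T_A$ maps quasi-isomorphically to $\Der(\widetilde A,A')=\Hom(V,A')$, and $\fg$ maps quasi-isomorphically to the sum of the weight components of this complex. The complex is finite-dimensional in each degree, so it equals the sum of its weight components. The remaining assertions can be read off from $\Hom(V,A')$.
\end{proof}

\subsection{Definition}\label{def}
Consider first the algebraic case. Let $\fg'\subset\fg$ be the dg Lie subalgebra formed by $\fg^{\ge2}$ and by a weight-graded complement to the coboundaries in $\fg^1$. Homotopy transfer, performed compatibly with weights, makes $H(\fg')=T^{\ge1}$ a minimal $L_\infty$-algebra. Its Chevalley--Eilenberg algebra
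$$R_A=\bigl(k[[\xi_1,\dots,\xi_r]]\otimes\Sym W,\ d\bigr),\qquad r=\dim T^1,\qquad W^{1-i}=(T^i)^*\ \ (i\ge2),$$
is the \emph{derived deformation ring} of $A$. By \cite[Theorem 2.1.2]{H}, the functor $\Def_A$ is equivalent to the nerve of $T_A$. Thus $R_A$ prorepresents the hull of $\Def_A$.

Put $M=R_A/(\xi_1,\dots,\xi_r)=(\Sym W,d)$ and $b_n=\dim H^{-n}(M)$. The $b_n$ are the Betti numbers of $R_A$ as a complex over $k[[\xi_1,\dots,\xi_r]]$.

In the topological case we use instead the subalgebra formed by $\fg^{\le-2}$ and the cocycles of degree $-1$. It gives a minimal Sullivan algebra $M=(\Sym W,d)$ with $W^{1-i}=(T^i)^*$ for $i\le-1$, and we put $b_n=\dim H^n(M)$. If $k=\mathbb Q$ and $A$ is a model of a simply connected finite complex $X$, then $M$ is the minimal model of $\Baut X$, see \cite[\S11]{Su}, \cite{SS}.

\subsection{Growth}

\begin{thm}\label{growth}
Let $A$ be a weighted algebra whose Hilbert polynomial is not cyclotomic. Then
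$$\limsup_{n\to\infty}\ b_n^{1/n}>1.$$
In the algebraic case $H(R_A)$ is not finitely generated as an algebra over $H^0(R_A)$. In particular, $H^{-n}(R_A)\ne0$ for infinitely many $n$.
\end{thm}

For an ordinary graded algebra the hypothesis holds as soon as the Hilbert function is not symmetric.

\begin{cor}\label{iff}
Let $(A,\fm)$ be a finite-dimensional local $k$-algebra with residue field $k$. Assume that $A$ is a graded Koszul algebra, or that it is defined by monomials, or that $\fm^3=0$. The following are equivalent.
\begin{enumerate}
\item $A$ is a complete intersection.
\item $R_A$ is a power series ring.
\item $H(R_A)$ is a finitely generated algebra over $H^0(R_A)$.
\item The numbers $b_n$ grow subexponentially.
\end{enumerate}
\end{cor}

\begin{cor}\label{baut}
Let $X$ be a formal simply connected finite complex whose Poincar\'e polynomial is not cyclotomic. Then
$$\limsup_{n\to\infty}\ \bigl(\dim H^n(\Baut X;\mathbb Q)\bigr)^{1/n}>1.$$
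In particular, the ring $H^*(\Baut X;\mathbb Q)$ is not finitely generated.
\end{cor}

\subsection{Example}
The algebra $k[x,y]/(x,y)^2$ has $T^2=0$, so its classical deformation space is smooth. Since $h=1+2q$, its derived deformation ring nevertheless grows exponentially. Corollary~\ref{baut} applies, for instance, to every closed simply connected $4$-manifold with second Betti number at least $3$.

\subsection{General algebras}\label{gen}
Let $Y$ be a vector space of dimension $e$. To an $f$-dimensional space $Q\subset Y\otimes Y$ of symmetric tensors we attach the ordinary commutative algebra
$$A_Q=k\oplus Y^*\oplus Q^*,$$
with summands of weights $0,1,2$ and with product dual to the inclusion of $Q$. Every local algebra with residue field $k$ and Hilbert function $(1,e,f)$ has this form. The spaces $Q$ make up a Grassmannian $G$. A property holds for \emph{very general} $Q$ if it holds on a countable intersection of nonempty Zariski open subsets of $G$.

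Define integers $l_j$ by $l_j=0$ for $j\le0$ and
\begin{equation}\label{lj}
\prod_{j\text{ odd}}(1+q^j)^{l_j}\prod_{j\text{ even}}(1-q^j)^{-l_j}=\frac1{1-eq+fq^2}.
\end{equation}

\begin{thm}\label{general}
Let $5\le f\le e-2$. For very general $Q$ the dg Lie algebra $T_{A_Q}$ is quasi-isomorphic to the graded Lie algebra $kE\ltimes N$ with zero differential. Here $N=\bigoplus_{i\ge0}N^i$ is abelian,
$$\dim N^i=f\,l_{i+1}-e\,l_i+l_{i-1}+\delta_{i,1},$$
and $E$ has degree zero and acts on $N^i$ as multiplication by $1-i$. In particular, the differential of $R_{A_Q}$ is zero.
\end{thm}

\begin{cor}\label{torelli}
Let $k$ be uncountable and $5\le f\le e-2$. There are uncountably many pairwise non-isomorphic algebras with Hilbert function $(1,e,f)$ whose functors $\Def_A$ are all equivalent.
\end{cor}

\section{Growth of the deformation ring}

\subsection{A singularity}
For $\gamma=\sum_{w\ge1}\gamma_wq^w\in q\mathbb Z[[q]]$ put $Z_\gamma=\prod_w(1-q^w)^{-\gamma_w}$. One has
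\begin{equation}\label{log}
\log Z_\gamma(q)=\sum_{n\ge1}\frac{\gamma(q^n)}n,\qquad \gamma(q)=\sum_{n\ge1}\frac{\mu(n)}n\log Z_\gamma(q^n),
\end{equation}
where $\mu$ is the M\"obius function. In this notation (\ref{hilb}) reads $h=Z_\ell$.

\begin{lem}\label{analytic}
Suppose that $h$ is not cyclotomic. Let $\gamma\in q\mathbb Z[[q]]$ differ from $-\ell(q)h(1/q)$ by a Laurent polynomial. Then the radius of convergence of $Z_\gamma$ is less than one.
\end{lem}
\begin{proof}
The polynomial $h$ has integer coefficients and $h(0)=1$. By Kronecker's theorem it has a root in the open unit disc. Let $q_0$ be a root of least absolute value $\rho<1$.

The function $\log h$ is holomorphic for $|q|<\rho$. By the second formula in (\ref{log}), so is $\ell$, and $\ell-\log h$ extends holomorphically to $|q|<\sqrt\rho$. Hence $\gamma$ converges for $|q|<\rho$. By the first formula, $\log Z_\gamma-\gamma$ extends holomorphically to $|q|<\sqrt\rho$.

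Write $g(q)=h(1/q)$. For $0<|q|<\rho$ we obtain
$$\log Z_\gamma=-g\log h+\varphi,$$
where $\varphi$ is holomorphic for $0<|q|<\sqrt\rho$. Differentiation gives
$$g'\log h=\varphi'-\frac{Z_\gamma'}{Z_\gamma}-g\,\frac{h'}h.$$
The rational function $g'$ is nonzero. If $Z_\gamma$ converged in the unit disc, this equation would extend $\log h$ meromorphically to a neighbourhood of $q_0$. That is impossible, since its derivative $h'/h$ has a nonzero residue at $q_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{growth}}
Assume that $\limsup b_n^{1/n}\le1$.

\subsubsection{}
We first get rid of the generators of $M$ of weight $\le0$. By Lemma~\ref{tangent} there are finitely many of them. Choose $n_0$ such that their degrees have absolute value at most $n_0$. Write $W=W'\oplus W''$, where $W'$ is the part in degrees of absolute value $\le n_0$. It is finite-dimensional.

The subalgebra $\Sym W'$ is preserved by $d$. This holds for degree reasons in the algebraic case, and because $d$ is decomposable in the topological case. The algebra $M$ is semifree over $\Sym W'$, with fibre
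$$M''=M\otimes_{\Sym W'}k=(\Sym W'',d).$$
The $\Sym W'$-module $k$ has the standard semifree resolution $\Sym W'\otimes\Sym(W'[1])$. Therefore $M''$ is quasi-isomorphic to $M\otimes\Sym(W'[1])$. This complex is filtered by shifted copies of $M$, indexed by a basis of $\Sym(W'[1])$.

The degrees of $W'[1]$ are nonzero and have the same sign as those of $W$. Consequently
$$\sum_{|j|\le n}\dim H^j(M'')\ \le\ (n+1)^{\dim W'}\sum_{j\le n}b_j,$$
and the left-hand side grows subexponentially in $n$.

\subsubsection{}
All the weights of $W''$ are positive. By Lemma~\ref{tangent}, each $M''_w$ is finite-dimensional and lies in degrees of absolute value at most $Cw$, for a constant $C$. Hence $\chi(M''_w)=\chi(H(M''_w))$ grows subexponentially in $w$. So the series
$$\sum_w\chi(M''_w)q^w=Z_\gamma(q),\qquad\gamma=\sum_w\chi(W''_w)q^w,$$
converges in the unit disc.

On the other hand, $W''$ is obtained from $T^*$ by a shift of degree by one and by removing a finite-dimensional part. By (\ref{euler}), $\gamma$ differs from $-\ell(q)h(1/q)$ by a Laurent polynomial. This contradicts Lemma~\ref{analytic} and proves the first assertion.

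\subsubsection{}
Suppose, in the algebraic case, that $H(R_A)$ is finitely generated over $H^0(R_A)$. Then it is noetherian. The algebra $M$ is quasi-isomorphic to the Koszul complex of $\xi_1,\dots,\xi_r$ on $R_A$. Thus $H(M)$ is a finitely generated module over $H(R_A)/(\xi_1,\dots,\xi_r)$, which is a finitely generated graded commutative $k$-algebra. The $b_n$ then have polynomial growth, contrary to the first assertion.

Each $H^{-n}(R_A)$ is a finite module over $H^0(R_A)$, so infinitely many of them are nonzero. \qed

\subsection{Proof of the Corollaries}
For Corollary~\ref{baut} take $A=H^*(X;\mathbb Q)$, with weight equal to degree. Then $h(-q)$ is the Poincar\'e polynomial of $X$.

We turn to Corollary~\ref{iff}. A complete intersection has $T^i=0$ for $i\ge2$, so (1) implies (2). Clearly (2) implies (3) and (4). By Theorem~\ref{growth}, it remains to find a positive grading with non-cyclotomic $h$ on any $A$ in the list which is not a complete intersection.

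If $A$ is Koszul, then $\sum_n\dim\Tor_n^A(k,k)q^n=1/h(-q)$. Were $h$ cyclotomic, these dimensions would have polynomial growth. By Gulliksen's theorem this happens only for complete intersections, see \cite[\S8.1]{Av}.

Let $A$ be defined by monomials, and give the variables positive real weights. Suppose that for every choice of weights there is only one nonzero monomial of top weight. By continuity this monomial is independent of the choice. It is then divisible by all nonzero monomials, so $A$ is defined by powers of the variables and is a complete intersection. Hence for some choice two distinct monomials are both of top weight. This condition is given by rational linear equations and inequalities, so the weights can be taken to be integers. The leading coefficient of $h$ is then at least $2$ while $h(0)=1$, and $h$ is not cyclotomic.

If $\fm^3=0$, then $A$ is graded with $h=1+eq+fq^2$. For $e\ge2$ this is cyclotomic only when $(e,f)=(2,1)$. In that case $A$ is either a complete intersection of two quadrics or the monomial algebra $k[x,y]/(x^2,xy,y^3)$. \qed

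\section{The general algebra}

\subsection{The Koszul dual Lie algebra}\label{dual}
We keep the notation of~\ref{gen} and regard $Y$ as odd. Symmetric tensors in $Y\otimes Y$ are then the quadratic elements of the free Lie superalgebra on $Y$. Let $L=\bigoplus_{j\ge1}L_j$ be the Lie superalgebra with generators $Y$ and relations $Q$, graded by word length. Let $U$ be its enveloping algebra. Consider the complex
\begin{equation}\label{koszul}
0\to U\otimes Q\to U\otimes Y\to U\to k\to0.
\end{equation}
It is exact, except possibly at $U\otimes Q$.

Let $G_n\subset G$ be the locus where (\ref{koszul}) is exact in lengths $\le n$. By induction on $n$, this locus is open, and on it $\dim U_j$ is the coefficient of $q^j$ in $1/(1-eq+fq^2)$ for $j\le n$. By the Poincar\'e--Birkhoff--Witt theorem and (\ref{lj}), the $L_j$ with $j\le n$ form vector bundles of ranks $l_j$ on $G_n$.

For $m\ge0$ consider also the complex
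\begin{equation}\label{strand}
L_m\longrightarrow\Hom(Y,L_{m+1})\longrightarrow\Hom(Q,L_{m+2}).
\end{equation}
The first map is $\ad$. The second one extends a map to a derivation and evaluates it on the relations. The middle cohomology is the space of outer derivations of $L$ which raise length by $m$.

\begin{prop}\label{outer}
Let $5\le f\le e-2$. For very general $Q$ the complex (\ref{koszul}) is exact, the centre of $L$ is zero, and every homogeneous derivation of $L$ is inner or is a multiple of the length derivation.
\end{prop}

For each $m$, the required conditions on (\ref{strand}) define an open subset of $G_{m+2}$. So it suffices, for each $m$ separately, to find one point of this subset over some extension of $k$. This is done in the Appendix.

\subsection{Proof of Theorem~\ref{general}}
Let $Q$ be as in Proposition~\ref{outer} and $A=A_Q$.

\subsubsection{}
Exactness of (\ref{koszul}) means that $U$ is Koszul and $\Ext_U(k,k)=A$. Hence the Chevalley--Eilenberg algebra of $L$, with $L_j^*$ placed in weight $j$ and degree $1-j$, is the minimal model of $A$; see \cite{Av,PP}.

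The complex $\Der(\widetilde A,A)=L\otimes A$ computes $T$. It is the Koszul complex of $L$ with adjoint coefficients. Its part of weight $1-i$ is the complex (\ref{strand}) with $m=i-1$, placed in degrees $i-2$, $i-1$, $i$. Here $i\ge0$, and $L_j=0$ for $j\le0$.

By Proposition~\ref{outer} this complex has cohomology only in its last term, with one exception. The exception occurs for $i=1$ and is the class of the weight derivation $E\in\fg^0_0$. Therefore
$$T=kE\oplus N,$$
where $N^i$ has weight $1-i$ and has the dimension stated in the theorem.

\subsubsection{}
Grade $\fg$ by $\nu=\text{degree}+\text{weight}$. The bracket is additive in $\nu$, and the differential raises $\nu$ by one. The class $E$ has $\nu=0$ and the space $N$ has $\nu=1$.

Let $\fn\subset\fg$ be the sum of the part with $\nu\ge2$ and a bigraded complement to the coboundaries in the part with $\nu=1$. It is a weight-graded dg Lie subalgebra with $H(\fn)=N$. The inclusion $kE\ltimes\fn\to\fg$ is a quasi-isomorphism.

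Transfer the structure of $\fn$ to $N$, compatibly with weights. The $n$-ary bracket has degree $2-n$ and weight zero. Its values on $N^{\otimes n}$ thus have $\nu=n+(2-n)=2$, and so they vanish. It follows that $\fn$ is joined to the abelian Lie algebra $N$ by a chain of quasi-isomorphisms of weight-graded dg Lie algebras.

Form the semidirect product of each member of this chain with its weight derivation. We get a chain of quasi-isomorphisms from $kE\ltimes\fn$ to $kE\ltimes N$. \qed

\subsubsection{Proof of Corollary~\ref{torelli}}
The algebras $A_Q$ and $A_{Q'}$ are isomorphic exactly when $Q$ and $Q'$ lie in one orbit of $GL(Y)$. One has
$$\dim G=f\left(\tfrac12e(e+1)-f\right)>e^2,$$
so the orbit closures are proper subsets of $G$. As $k$ is uncountable, countably many proper closed subsets cannot cover $G(k)$. Hence the very general points of $G(k)$ form uncountably many orbits. The corresponding algebras have quasi-isomorphic tangent Lie algebras, and so equivalent deformation functors by \cite{H}. \qed

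\subsection{Concluding remarks}
\subsubsection{}
The proof of Theorem~\ref{growth} ignores any finite-dimensional part of $T_A$. In particular, the conclusion is independent of whether the classical deformations of $A$ are obstructed.

\subsubsection{}
In the situation of Theorem~\ref{general}, the Euler characteristic argument can be replaced by an exact formula. Writing $t_i=\dim N^i$, one has
$$\sum_nb_nq^n=\prod_{i\ge2\text{ even}}(1+q^{i-1})^{t_i}\prod_{i\ge3\text{ odd}}(1-q^{i-1})^{-t_i}.$$

\section{Appendix: derivations}

Here we prove Proposition~\ref{outer}. We find the derivations of a special Lie superalgebra, attached to a graph, and then check that the outer ones disappear under a suitable perturbation of the relations. The first step imitates the description of automorphisms of graph groups \cite{L}. The second rests on the correspondence between derivations preserving a quadratic element and cyclic words, familiar from \cite{K2}.

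\subsection{A special point}
Choose a basis of $Y$ consisting of letters $x_v$, $v\in\mathbb Z/f$, and $z_1,\dots,z_{e-f}$. Let $Z$ be the span of the $z_i$. Let $Q_0$ be spanned by the elements $[x_v,x_{v+1}]$. From now on $L$ and $U$ are the algebras attached to $Q_0$.

The quadratic dual of $U$ is a commutative algebra defined by quadratic monomials, so it is Koszul by \cite{F}. It vanishes in weight $3$, because a cycle of length $f$ contains no triangle. Hence (\ref{koszul}) is exact for $Q_0$.

The algebra $U$ has a basis of words. Two words are identified, up to sign, when they differ by interchanges of neighbouring letters $x_v,x_{v+1}$. Both $U$ and $L$ are graded by the multidegree of a word. The \emph{support} of a multidegree is the set of letters occurring in it. Put $\st(v)=\{x_{v-1},x_v,x_{v+1}\}$. Since $f\ge5$, we have $\st(v-1)\cap\st(v+1)=\{x_v\}$.

\begin{lem}\label{words}
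Let $a\in U$ have a multidegree whose support is not contained in $\st(w)$, and let $v=w\pm1$.
\begin{enumerate}
\item If $[x_w,a]=0$, then $a=0$.
\item If $[x_w,a]\in[x_v,U]$, then $a\in[x_v,U]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U'$ be the span of the words containing a letter outside $\st(w)$. Grade $U'$ by the number of letters $x_w$ which precede all such letters. This number is unchanged by the permitted interchanges.

Left multiplication by $x_w$ maps the $j$-th component isomorphically onto the $(j+1)$-st. Right multiplication by $x_w$ and the operator $\ad x_v$ preserve the components. Looking at the top component of $a$, we get (1).

Both multiplications by $x_w$ commute with $\ad x_v$ up to sign. They therefore descend to the graded space $U'/[x_v,U']$, and left multiplication is still an isomorphism from each component to the next. The same argument gives (2).
\end{proof}

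By (1), the centre of $L$ is zero.

\begin{lem}\label{cycle}
Let $\theta$ be a derivation of $L$ raising length by $m\ge0$. After subtracting an inner derivation, one has $\theta x_v=a_vx_v^{m+1}$ for all $v$. Here $a_v\in k$, and $a_v=0$ if $m\ge2$.
\end{lem}
\begin{proof}
We may assume that $\theta$ shifts multidegrees by a fixed vector $\gamma$. The Lie subalgebra generated by $x_v$ is $kx_v+kx_v^2$. For $m\le1$, the map sending $x_v$ to $x_v^{m+1}$ and the other letters to zero defines a derivation. Setting such derivations aside, we may assume that no nonzero $\theta x_v$ has support $\{x_v\}$.

For $w=v\pm1$, the relation $[x_v,x_w]=0$ gives $[x_w,\theta x_v]\in[x_v,U]$. If $\theta x_v\ne0$, its support is not contained in $\st(w)$ for at least one of these two $w$. So $\theta x_v\in[x_v,U]$ by Lemma~\ref{words}(2). By the Poincar\'e--Birkhoff--Witt theorem, $L$ is a direct summand of the adjoint module $U$. Hence
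$$\theta x_v=[c_v,x_v]\quad\text{with }c_v\in L_\gamma.$$
If $L_\gamma=0$ we are done.

Otherwise let $P$ be the set of those $v$ for which $\st(v)$ contains the support of $\gamma$. It is empty or consists of at most three consecutive vertices. Its complement in the cycle is therefore connected. For adjacent $v,w\notin P$, apply $\theta-\ad c_w$ to the relation $[x_v,x_w]=0$. This gives $[[c_v-c_w,x_v],x_w]=0$. Using Lemma~\ref{words}(1) twice, we find $c_v=c_w$. So the $c_v$ with $v\notin P$ have a common value $c$.

For $v\in P$, the space $L_\gamma$ lies in the subalgebra generated by $\st(v)$. This subalgebra is the sum of $kx_v+kx_v^2$ and a subalgebra commuting with $x_v$. Thus $[L_\gamma,x_v]\subset kx_v^2$, and $\theta-\ad c$ has the required form.
\end{proof}

\subsection{The free letters}
To a nondegenerate symmetric matrix $B$ we attach the element $q_B=\frac12\sum B_{ij}[z_i,z_j]$. For a derivation $\theta$ with $\theta z_i=\theta_i$, one has $\theta(q_B)=\sum B_{ij}[\theta_i,z_j]$.

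\begin{lem}\label{cyclic}
Let $\theta_i\in U$ be homogeneous of the same length, and suppose that
$$\sum B_{ij}[\theta_i,z_j]\in[x_v,U]+[x_w,U].$$
Then the $\theta_i$ involve no letter $x_u$ with $u\ne v,w$. If they involve only the letters $z$, then the tensor $\sum B_{ij}z_j\otimes\theta_i$ is invariant under cyclic rotation.
\end{lem}
\begin{proof}
Let $F\subset U$ be the subalgebra generated by the letters $x$. Then
$$U=\bigoplus_{n\ge0}F\otimes(Z\otimes F)^{\otimes n}.$$
We may assume that each $\theta_i$ contains exactly $n-1$ letters $z$. Put
$$\Theta=\sum B_{ij}z_j\theta_i\in(Z\otimes F)^{\otimes n},\qquad\Delta=\sum B_{ij}[z_j,\theta_i].$$

Let $\pi:F\otimes(Z\otimes F)^{\otimes n}\to(Z\otimes F)^{\otimes n}$ move the initial factor to the end, so that $\pi(ay)=\pm ya$ for $a\in F$ and $y\in(Z\otimes F)^{\otimes n}$. This map kills commutators with elements of $F$. Hence
$$0=\pi(\Delta)=\Theta-\tau\Theta,$$
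where $\tau$ is the cyclic rotation of the $n$ blocks $Z\otimes F$. This proves the last assertion.

Let $u\ne v,w$, and let $D$ be the derivation of $F$ which counts the letter $x_u$. The map $\pi_D(ay)=\pm yD(a)$ kills commutators with $x_v$ and with $x_w$. So $\pi_D(\Delta)=0$. But $-\pi_D(\Delta)$ is obtained from $\tau\Theta=\Theta$ by applying $D$ to the last factor $F$. By cyclic invariance, $D$ applied to any one factor $F$ kills $\Theta$. Thus $\Theta$ does not involve $x_u$. Since $B$ is nondegenerate, neither do the $\theta_i$.
\end{proof}

Fix nondegenerate symmetric matrices $C,C'$ which generate the full matrix algebra of $Z$. For example, $C$ may be diagonal with distinct entries and $C'$ may have no zero entries.

\begin{lem}\label{three}
Let $n\ge3$ and $\Theta\in Z^{\otimes n}$. Write $C_{(j)}$ for the action of $C$ on the $j$-th factor. If $\Theta$, $C_{(1)}\Theta$ and $C'_{(1)}\Theta$ are all cyclically invariant, then $\Theta=0$.
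\end{lem}
\begin{proof}
The hypothesis shows that $C_{(j)}\Theta$ and $C'_{(j)}\Theta$ are independent of $j$. Hence the smallest subspace $Z'\subset Z$ with $\Theta\in Z'\otimes Z^{\otimes(n-1)}$ is preserved by $C$ and $C'$. Moreover,
$$C_{(1)}C'_{(1)}\Theta=C_{(1)}C'_{(2)}\Theta=C'_{(2)}C_{(3)}\Theta=C_{(3)}C'_{(1)}\Theta=C'_{(1)}C_{(1)}\Theta,$$
so $C$ and $C'$ commute on $Z'$. As $\dim Z\ge2$, this forces $Z'=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{outer}}
To each edge $\{v,w\}$ of the cycle assign a nondegenerate symmetric matrix $B$, and write $q_{vw}=q_B$. Choose these matrices so that $1$, $C$ and $C'$ occur among them, and so that adjacent edges get non-proportional matrices. Let $Q_\epsilon$ be the $k[[\epsilon]]$-point of $G$ spanned by the elements
$$r_{vw}=[x_v,x_w]+\epsilon\,q_{vw}.$$
It lies in every $G_n$, because $Q_0$ does. So (\ref{strand}) becomes a complex of free $k[[\epsilon]]$-modules. Its first map is split injective, because $L$ has zero centre.

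The kernel of its second map is a saturated submodule. To bound the rank of this kernel it is enough to describe the reductions $\theta$ modulo $\epsilon$ of its elements $\theta_\epsilon$. By Lemma~\ref{cycle}, after subtracting an inner derivation we may assume that
$$\theta_\epsilon x_v\equiv a_vx_v^{m+1}+\epsilon\,\varphi_v\pmod{\epsilon^2}.$$
We expand the equation $\theta_\epsilon(r_{vw})=0$ to first order in $\epsilon$, using $[x_v,x_w]=-\epsilon q_{vw}$.

\subsubsection{The case $m\ge2$}
Here $a_v=0$, and we get
$$\theta(q_{vw})+[\varphi_v,x_w]+[\varphi_w,x_v]=0.$$
Lemma~\ref{cyclic}, applied to two disjoint edges, shows that the $\theta z_i$ involve only the letters $z$. Apply it again to the edges carrying $1$, $C$ and $C'$. Then Lemma~\ref{three} with $n=m+2$ gives $\theta z_i=0$. Thus $\theta=0$, as required.

\subsubsection{The case $m=1$}
Since $[x_v^2,x_w]=[x_v,[x_v,x_w]]$, the first order equation is
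$$\theta(q_{vw})+[\varphi_v+a_wq_{vw},\,x_w]+[\varphi_w+a_vq_{vw},\,x_v]=0.$$
As before, this implies $\theta z_i=0$.

Now take the part of the equation made of words with one letter $x_v$ and two letters $z$. It shows that the component of $\varphi_w$ in $Z\otimes Z$ equals $-a_vq_{vw}$. This holds for both $v=w-1$ and $v=w+1$, and the two elements $q_{vw}$ are not proportional. So all the $a_v$ vanish, and again $\theta=0$.

\subsubsection{The case $m=0$}
The equation is
$$\theta(q_{vw})-(a_v+a_w)q_{vw}+[\varphi_v,x_w]+[\varphi_w,x_v]=0.$$
Its part with one letter $z$ gives $\theta(Z)\subset Z$, by Lemma~\ref{cyclic} for two disjoint edges. Its part with two letters $z$ gives $\theta(q_{vw})=(a_v+a_w)q_{vw}$.

Let $\lambda$ be the trace of $\theta|_Z$ divided by $\dim Z$. Since the $q_{vw}$ are nondegenerate, taking traces gives $a_v+a_w=2\lambda$ for every edge. The operator $\theta|_Z-\lambda$ is then skew-symmetric and commutes with $C$ and $C'$. Hence it is zero.

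If $f$ is odd, it follows that $\theta$ is the scalar $\lambda$, as required. If $f$ is even, the stabilizer of $Q_\epsilon$ in $\mathfrak{gl}(Y)$ over $k((\epsilon))$ is spanned by the identity and by
$$\eta:\quad x_v\mapsto(-1)^vx_v,\qquad z_i\mapsto0.$$
In this case we perturb once more, replacing $r_{12}$ by $r_{12}+\delta x_4^2$, where $\delta$ is a new variable. If the stabilizer over $k((\epsilon))((\delta))$ were still two-dimensional, it would contain an element $\eta+\delta\eta'+O(\delta^2)$. Applying it to the new relation, we would get
$$2x_4^2+\eta'(r_{12})\in Q_\epsilon.$$
But the word $x_4^2$ occurs neither in $\eta'(r_{12})$ nor in any element of $Q_\epsilon$. So the new stabilizer consists of scalars. This completes the proof. \qed

\end{document}
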